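# An elementary proof of the optimal rates in the subsonic limit of the 3D Zakharov system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia, Shen and Wu recently proved the optimal convergence rates in the subsonic limit of the three-dimensional Zakharov system for large data in unweighted Sobolev spaces. We give a short, self-contained proof of their theorem at the same regularity, including the existence theory. It uses only textbook Sobolev inequalities, Gronwall's lemma and Plancherel's theorem. The argument also extends the rates to every compact subinterval of the lifespan of the limiting solution.

## 1. Introduction

Let $u:\mathbb R^{1+3}\to\mathbb C$ and $n:\mathbb R^{1+3}\to\mathbb R$ solve the Zakharov system
$$
2iu_t-\Delta u=-nu,\qquad \alpha^{-2}n_{tt}-\Delta n=\Delta|u|^2,\qquad (u,n,n_t)(0)=(u_0,n_0,n_1). \tag{1}
$$
As $\alpha\to\infty$, one compares $u$ and $n+|u|^2$ with the solutions of
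$$
2iv_t-\Delta v=|v|^2v,\qquad v(0)=u_0, \tag{2}
$$
$$
\alpha^{-2}w_{tt}-\Delta w=0,\qquad w(0)=n_0+|u_0|^2,\quad w_t(0)=n_1+\partial_t|u|^2(0). \tag{3}
$$
Write $\|\cdot\|$ for the norm of $L^2(\mathbb R^3)$, and put
$$
D=|\nabla|,\qquad \vec u=(u,n,(\alpha D)^{-1}n_t),\qquad \mathcal H^s=H^s\times H^{s-1}\times H^{s-1},\qquad M_s=\|\vec u(0)\|_{\mathcal H^s}.
$$
The data may depend on $\alpha$. All times and constants below depend only on upper bounds for the indicated quantities.

**Theorem 1.** *Let $\alpha\ge1$ and $M_3<\infty$. There is $T=T(M_3)>0$ such that (1) and (2) have unique solutions $\vec u\in C([0,T];\mathcal H^3)$ and $v\in C([0,T];H^3)$. The following estimates hold on $[0,T]$.*

*(a) $\ \|u-v\|+\big\|n+|u|^2-w\big\|\le C(M_3)\,\alpha^{-1}$.*

*(b) If $M_4<\infty$, then $\big\|n+|u|^2-w\big\|\le C(M_4)\,\alpha^{-2}$.*

*(c) If $M_4<\infty$, $n_0+|u_0|^2=0$ and $D^{-1}n_1\in H^1$, then*
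$$\|u-v\|\le C(M_4)\big(1+\|D^{-1}n_1\|_{H^1}\big)\alpha^{-2}.$$

This is the main theorem of Jia, Shen and Wu [JSW], where it is stated for sufficiently large $\alpha$. Our proof also removes the restriction to short times.

**Theorem 2.** *Let $M_3<\infty$, and let $T>0$ be any time such that (2) has a solution $v\in C([0,T];H^3)$. Put $R=\sup_{[0,T]}\|v\|_{H^3}$. For $\alpha\ge\alpha_0(M_3,R,T)$, the solution of (1) exists on $[0,T]$ and (a)–(c) hold there, with constants that also depend on $R$ and $T$.*

### Previous results

Schochet and Weinstein [SW] proved convergence for sufficiently regular data, and Added and Added [AA] obtained the first rates. Ozawa and Tsutsumi [OT] found the optimal rates for Schwartz data. Their second-order estimate for the wave component is in a spatially localized norm. Kenig, Ponce and Vega [KPV] obtained the optimal rates for $u$ with small data in weighted Sobolev spaces. Masmoudi and Nakanishi [MN] proved convergence in the energy space, without a rate.

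To my knowledge, [JSW] contains the only previous proof of the rates in Theorem 1.

### What is new

The contribution is a simpler proof, together with the extension in Theorem 2. The steps compare as follows.

| Step | In [JSW] | Here |
|---|---|---|
| Uniform existence and bounds | The local theory of [GTV], with higher-order modified energies and masses | One identity for ordinary Sobolev norms |
| Quadratic source in the wave equation | Four frequency regions, normal forms, the Coifman–Meyer theorem | One integration by parts in time |
| Resonant source containing $w$ | Bilinear wave–Schrödinger estimates in $U^2$ and $V^2$ spaces | Plancherel's theorem in $t$ at fixed $x$ |
| Schrödinger error | A normal form, Strichartz estimates, a bootstrap in $\dot H^{1/2}$ | One corrector and an $L^2$ estimate |

Two observations make the frequency analysis unnecessary. First, the quadratic source is the double divergence of a tensor whose time derivative is bounded in $L^2$ when $u$ is bounded in $H^4$. Second, the resonant source only requires $|u|^2$ and its gradient to have a time-independent integrable majorant. The dispersion of the Schrödinger equation is never used.

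The individual devices have precedents.

- Symmetrizing (1) with the unknown $n+|u|^2$ goes back to [SW].
- Subtracting the free wave $w$ is standard; see [AA, OT, BS, JSW].
- Writing an acoustic source as a double divergence is Lighthill's idea [L].
- Lemma 4 is a known reversed-norm estimate (see [BG]), which we prove here. Pairing $L^\infty_xL^2_t$ bounds with maximal functions is in the spirit of [KPV].
- The corrector in Section 4 is a physical-space version of the "splitting normal form" of [JSW].

### Conventions

We write $\langle f,g\rangle=\operatorname{Re}\int f\bar g\,dx$. The letter $c$ and the symbol $\lesssim$ refer to absolute constants. No constant depends on $\alpha$. We use the following standard inequalities on $\mathbb R^3$:
$$
\|f\|_\infty\lesssim\|f\|^{1/4}\|f\|_{H^2}^{3/4},\qquad \|fg\|\lesssim\|f\|_{H^1}\|g\|_{H^1},\qquad \|fg\|_{H^j}\lesssim\|f\|_{H^2}\|g\|_{H^j}\quad(j=0,1,2). \tag{4}
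$$
We also use Moser's inequality [T, Chapter 13, §3], with $j\le4$:
$$
\|\partial^\mu f\,\partial^\nu g\|\lesssim\|f\|_\infty\|g\|_{H^j}+\|f\|_{H^j}\|g\|_\infty\qquad(|\mu|+|\nu|\le j). \tag{5}
$$
In particular, $H^2$ and $H^3$ are algebras.

## 2. Existence and uniform bounds

Put
$$
\rho=|u|^2,\qquad Q=n+\rho,\qquad m=(\alpha D)^{-1}n_t,\qquad Z=Q+im.
$$
The first equation of (1) implies $\rho_t=\operatorname{Im}(\bar u\Delta u)$. The second says that $n_t=\alpha Dm$ and $m_t=-\alpha DQ$. Hence (1) is equivalent to
$$
u_t+\tfrac i2\Delta u=\tfrac i2(Q-|u|^2)u,\qquad Z_t+i\alpha DZ=\operatorname{Im}(\bar u\Delta u),\qquad Q=\operatorname{Re}Z. \tag{6}
$$
Give $X^k=H^{k+1}\times H^k$ the Hilbert norm whose square is
$$
E_k(u,Z)=\|u\|^2+\sum_{|\beta|\le k}\Big(\|\nabla\partial^\beta u\|^2+\tfrac12\|\partial^\beta Z\|^2\Big).
$$
For $k=2,3$, the map $(u,n,m)\mapsto(u,Z)$ is a homeomorphism from $\mathcal H^{k+1}$ onto $X^k$, and the initial value satisfies $E_k(0)\le C(M_{k+1})$. Finally, set
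$$
B=\|\nabla u\|_\infty+\|Q\|_\infty+\|u\|_\infty^2,\qquad\text{so that}\quad B\lesssim1+E_2 .
$$

**Proposition 3.** *Let $k\in\{2,3\}$ and let the data lie in $X^k$. There is $T>0$, depending only on $E_2(0)$, such that (6) has a unique solution in $C([-T,T];X^k)$. It satisfies*
$$
1+E_2(t)\le2\big(1+E_2(0)\big),\qquad E_k(t)\le E_k(0)\exp\Big(c\,\Big|\int_0^tB\,ds\Big|\Big). \tag{7}
$$

*Proof.* **Step 1: the energy identity.** Let $u$ be bounded. Suppose that $(U,Y)\in C_tX^1\cap C^1_t(L^2\times L^2)$ solves
$$
U_t+\tfrac i2\Delta U=\tfrac i2u\operatorname{Re}Y+F,\qquad Y_t+i\alpha DY=\operatorname{Im}(\bar u\Delta U)+G, \tag{8}
$$
with $F(t)\in H^1$ and $G(t)\in L^2$. Pair the first equation with $-2\Delta U$ and the second with $Y$. The skew-adjoint terms, including the only term containing $\alpha$, contribute nothing. We get
$$
\frac d{dt}\|\nabla U\|^2=-\int\operatorname{Re}Y\,\operatorname{Im}(\bar u\Delta U)\,dx+2\langle\nabla U,\nabla F\rangle,
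$$
$$
\frac12\frac d{dt}\|Y\|^2=\int\operatorname{Re}Y\,\operatorname{Im}(\bar u\Delta U)\,dx+\langle Y,G\rangle.
$$
The two integrals cancel, so
$$
\frac d{dt}\Big(\|\nabla U\|^2+\tfrac12\|Y\|^2\Big)=2\langle\nabla U,\nabla F\rangle+\langle Y,G\rangle. \tag{9}
$$

**Step 2: bounds.** We use the Friedrichs approximation. Let $P$ be the orthogonal projection onto the frequencies $|\xi|\le N$. Apply $P$ to the data and to the right sides of the two evolution equations in (6). This gives an ordinary differential equation on $PL^2\times PL^2$ with a continuous polynomial vector field. Its solution, still denoted $(u,Z)$, lies in every Sobolev space and exists as long as it stays bounded. The norm $\|u\|$ is conserved, because $Q-|u|^2$ is real.

For $|\beta|\le k$, the pair $(U,Y)=(\partial^\beta u,\partial^\beta Z)$ solves (8), with $P$ applied to the right sides and with
$$
F=\tfrac i2\big([\partial^\beta,u]Q-\partial^\beta(|u|^2u)\big),\qquad G=\operatorname{Im}\big([\partial^\beta,\bar u]\Delta u\big).
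$$
Here $[\partial^\beta,f]g=\partial^\beta(fg)-f\partial^\beta g$. Since $PU=U$ and $PY=Y$, the projection disappears in the pairings of Step 1, and (9) holds.

By Leibniz's rule, $\nabla([\partial^\beta,u]Q)$ and $[\partial^\beta,\bar u]\Delta u$ are sums of products $\partial^\mu f\,\partial^\nu g$, where $|\mu|+|\nu|\le k$ and $f,g$ are among $Q$, $\partial_ju$, $\partial_j\bar u$. Inequality (5) bounds these products. It also gives $\||u|^2u\|_{H^{k+1}}\lesssim\|u\|_\infty^2\|u\|_{H^{k+1}}$. Thus $\|\nabla F\|+\|G\|\lesssim BE_k^{1/2}$, and summing (9) over $\beta$ gives
$$
|E_k'|\le cBE_k .
$$
In particular, $|E_2'|\lesssim(1+E_2)^2$. Projecting the data does not increase $E_k$. Hence the approximate solutions exist and satisfy (7) for $|t|\le T$, where $T$ is a small absolute multiple of $(1+E_2(0))^{-1}$. This time is independent of $N$ and $\alpha$.

**Step 3: convergence and uniqueness.** In this step, constants depend on the bound for $E_2$. By (4), the right sides of (6) are bounded in $X^1$, so omitting $P$ changes them by $O(N^{-1})$ in $X^0$.

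Let $(u,Z)$ and $(\tilde u,\tilde Z)$ be approximate solutions with cutoffs $N\le\tilde N$. Their difference $(U,Y)$ solves (8) with
$$
F=\tfrac i2\big(\tilde QU-|u|^2u+|\tilde u|^2\tilde u\big)+O_{H^1}(N^{-1}),\qquad G=\operatorname{Im}(\bar U\Delta\tilde u)+O_{L^2}(N^{-1}).
$$
By (4), $\|F\|_{H^1}+\|G\|\le C(\|U\|_{H^1}+N^{-1})$. The first equation of (8) also gives $\big|\frac d{dt}\|U\|^2\big|\le C\|U\|(\|Y\|+\|F\|)$. Together with (9), this shows that $e=E_0(U,Y)$ satisfies
$$
|e'|\le C(e+N^{-2}),\qquad e(0)\le CN^{-2}.
$$
By Gronwall's lemma, the approximations are Cauchy in $C_tX^0$. They are bounded in $C_tX^2$, so by interpolation they converge in $C_tX^1$, and $B$ converges uniformly by (4). The limit therefore solves (6), and it satisfies (7) by weak lower semicontinuity of the norm.

The same difference estimate, without the terms in $N$, proves uniqueness in $C_tX^1\cap L^\infty_tX^2$.

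**Step 4: continuity.** The solution is bounded in $X^k$ and continuous in $X^0$, hence weakly continuous in $X^k$. By (7), $\limsup_{t\to0}E_k(t)\le E_k(0)$, so it is strongly continuous at $t=0$. Restarting at any other time and using uniqueness gives continuity everywhere. ∎

## 3. The wave error

In Sections 3 and 4 we assume that $\alpha\ge1$, that $k\in\{2,3\}$, and that $(u,Z)\in C([0,T];X^k)$ solves (6). Constants $C$ depend only on $T$ and $\sup_{[0,T]}E_k$.

Let $J=\operatorname{Im}(\bar u\nabla u)$, so that $\rho_t=\operatorname{div}J$. The solution of (3) is
$$
w=\operatorname{Re}W,\qquad W(t)=e^{-i\alpha tD}W_0,\qquad W_0=Z(0)+i(\alpha D)^{-1}\operatorname{div}J(0). \tag{10}
$$
The operator $D^{-1}\operatorname{div}$ is bounded on every $H^j$. Hence $\|W(t)\|_{H^k}=\|W_0\|_{H^k}\le C(M_{k+1})$.

The next lemma is the only dispersive estimate we need.

**Lemma 4.** *For $f\in H^1(\mathbb R^3)$ and almost every $x$,*
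$$
\int_{\mathbb R}\big|e^{\pm i\alpha tD}f(x)\big|^2\,dt\lesssim\alpha^{-1}\|\nabla f\|^2 .
$$

*Proof.* By rescaling $t$, we may take $\alpha=1$ and the plus sign. By density and Fatou's lemma, we may take $f$ Schwartz. In polar coordinates,
$$
e^{itD}f(x)=(2\pi)^{-3}\int_0^\infty e^{it\lambda}\Big(\lambda^2\int_{S^2}e^{i\lambda x\cdot\omega}\hat f(\lambda\omega)\,d\omega\Big)d\lambda .
$$
Plancherel's theorem in $t$ and the Cauchy–Schwarz inequality on $S^2$ give
$$
\int_{\mathbb R}|e^{itD}f(x)|^2\,dt\lesssim\int_0^\infty\!\!\int_{S^2}\lambda^4|\hat f(\lambda\omega)|^2\,d\omega\,d\lambda\lesssim\|\nabla f\|^2. \qquad∎
$$

**Proposition 5.** *On $[0,T]$, the error $q=Q-w$ satisfies*
$$
\|q\|_{H^{k-2}}\le C\alpha^{-1}. \tag{11}
$$
*If $k=3$, it also satisfies*
$$
\|q\|\le C\alpha^{-2}. \tag{12}
$$

*Proof.* By (1) and (3), we have $q_{tt}-\alpha^2\Delta q=\rho_{tt}=\operatorname{div}J_t$ and $q(0)=q_t(0)=0$. Therefore
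$$
q(t)=\int_0^tK(t-s)\operatorname{div}J_t(s)\,ds,\qquad K(t)=\frac{\sin(\alpha tD)}{\alpha D}. \tag{13}
$$
Substituting $u_t=-\frac i2\Delta u+\frac i2nu$ gives
$$
\partial_tJ_j=\operatorname{Im}(\bar u_t\,\partial_ju+\bar u\,\partial_ju_t)=\tfrac12\operatorname{Re}(\Delta\bar u\,\partial_ju-\bar u\,\partial_j\Delta u)+\tfrac12\rho\,\partial_jn .
$$
Since $n=Q-\rho$, this is the momentum balance law
$$
\partial_tJ_j=\sum_l\partial_lS_{jl}+\tfrac12\rho\,\partial_jQ,\qquad S_{jl}=\tfrac12\operatorname{Re}(\partial_l\bar u\,\partial_ju-\bar u\,\partial_j\partial_lu)-\tfrac14\delta_{jl}\rho^2. \tag{14}
$$
By (4), $\|S\|_{H^{k-1}}+\|\rho\nabla Q\|_{H^{k-2}}\le C$. Thus $\|J_t\|_{H^{k-2}}\le C$. The operator $K(t)\operatorname{div}$ has norm at most $\alpha^{-1}$ on every $H^j$, so (13) gives (11).

Now let $k=3$. Insert (14) and $Q=q+w$ into (13). This gives $q=I_1+I_2+I_3$, where the three terms have the respective sources
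$$
\sum_{j,l}\partial_j\partial_lS_{jl},\qquad \tfrac12\operatorname{div}(\rho\nabla q),\qquad \tfrac12\operatorname{div}(\rho\nabla w).
$$

**The term $I_1$.** Since $u$ is bounded in $H^4$, its equation gives $\|u_t\|_{H^2}\le C$. By (4),
$$
\|S_t\|\lesssim\big(\|u\|_{H^2}+\|u\|_{H^2}^3\big)\|u_t\|_{H^2}\le C.
$$
Hence $\sigma=\sum_{j,l}D^{-2}\partial_j\partial_lS_{jl}$ satisfies $\|\sigma\|+\|\sigma_t\|\le C$. We have $K(t-s)D^2=\alpha^{-2}\partial_s\cos(\alpha(t-s)D)$, so integration by parts gives
$$
\alpha^2I_1(t)=\sigma(t)-\cos(\alpha tD)\sigma(0)-\int_0^t\cos(\alpha(t-s)D)\,\sigma_t(s)\,ds .
$$
Thus $\|I_1\|\le C\alpha^{-2}$.

**The term $I_2$.** By (11) with $k=3$,
$$
\|I_2(t)\|\le\alpha^{-1}\int_0^t\|\rho\|_\infty\|\nabla q\|\,ds\le C\alpha^{-2}.
$$

**The term $I_3$.** For $0\le s\le T$ we have $|\rho(s,x)|+|\nabla\rho(s,x)|\le h(x)$, where
$$
h=|\rho(0)|+|\nabla\rho(0)|+\int_0^T\big(|\rho_t|+|\nabla\rho_t|\big)\,dt .
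$$
Since $\rho=|u|^2$ and $\rho_t=\operatorname{Im}(\bar u\Delta u)$, the Cauchy–Schwarz inequality gives
$$
\|h\|_{L^1}\lesssim(1+T)\sup_{[0,T]}\|u\|_{H^3}^2\le C.
$$
Fix $t$. Let $g=Df$ with $f\in H^1$; such $g$ are dense in $L^2$. Put $\psi(s)=\sin(\alpha(t-s)D)f$. Then
$$
\langle I_3(t),g\rangle=\frac1{2\alpha}\int_0^t\langle\nabla\rho\cdot\nabla w+\rho\Delta w,\ \psi\rangle\,ds .
$$
Apply Lemma 4 to $\nabla W_0$, $\Delta W_0$ and $f$. For almost every $x$, it gives
$$
\|\nabla w(\cdot,x)\|_{L^2_s}+\|\Delta w(\cdot,x)\|_{L^2_s}\lesssim\alpha^{-1/2}\|W_0\|_{H^3},\qquad \|\psi(\cdot,x)\|_{L^2_s}\lesssim\alpha^{-1/2}\|g\|.
$$
Integrating first in $s$ and then in $x$, we obtain
$$
|\langle I_3(t),g\rangle|\le\frac1{2\alpha}\int_{\mathbb R^3} h(x)\int_0^t\big(|\nabla w|+|\Delta w|\big)|\psi|\,ds\,dx\lesssim\alpha^{-2}\|h\|_{L^1}\|W_0\|_{H^3}\|g\|.
$$
Hence $\|I_3\|\le C\alpha^{-2}$, and (12) follows. ∎

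## 4. The Schrödinger error

**Proposition 6.** *Suppose also that $v\in C([0,T];H^3)$ solves (2). Then*
$$
\sup_{[0,T]}\|u-v\|\le C\Big(\sup_{[0,T]}\|q\|+\alpha^{-1}\|W_0\|_{H^1}\Big), \tag{15}
$$
*where $C$ may also depend on $\sup_{[0,T]}\|v\|_{H^3}$.*

*Proof.* Put $\delta=\alpha^{-1}\|W_0\|_{H^1}$ and $\phi=-(\alpha D)^{-1}\operatorname{Im}W$. The function $|\xi|^{-1}(1+|\xi|^2)^{-1/2}$ lies in $L^2(\mathbb R^3)$, so $D^{-1}$ maps $H^1$ boundedly into $L^\infty$ by Cauchy–Schwarz. It follows from (10) that
$$
\phi_t=w,\qquad \|\phi\|_\infty+\|\nabla\phi\|+\|\Delta\phi\|\lesssim\delta .
$$
Let $L=\partial_t+\frac i2\Delta$. Then
$$
Lu=\tfrac i2(w+q-|u|^2)u,\qquad Lv=-\tfrac i2|v|^2v,
$$
$$
L(\phi u)=wu+\tfrac i2\big(\phi nu+2\nabla\phi\cdot\nabla u+u\Delta\phi\big).
$$
In the equation for $r=u-v-\frac i2\phi u$, the term $wu$ therefore cancels:
$$
Lr=\tfrac i2\big(qu-|u|^2u+|v|^2v\big)+\tfrac14\big(\phi nu+2\nabla\phi\cdot\nabla u+u\Delta\phi\big).
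$$
The functions $u$, $\nabla u$ and $v$ are bounded in $L^\infty$, and $nu$ is bounded in $L^2$. Moreover, $\|u-v\|\le\|r\|+C\delta$. Hence
$$
\|Lr\|\le C\big(\|r\|+\|q\|+\delta\big),\qquad \|r(0)\|\le C\delta .
$$
The free Schrödinger group is unitary, so $\|r(t)\|\le\|r(0)\|+\int_0^t\|Lr\|\,ds$. Gronwall's lemma now gives (15). ∎

## 5. Proofs of the theorems

*Proof of Theorem 1.* Since $H^3$ is an algebra, the contraction principle gives a unique solution $v\in C_tH^3$ of (2), with $\|v\|_{H^3}\le2\|u_0\|_{H^3}$, for a time depending only on $M_3$. Let $T$ be the minimum of this time, the time in Proposition 3, and $1$. Then $T=T(M_3)$.

By (7) and $B\lesssim1+E_2$, we have $E_2\le C(M_3)$ on $[0,T]$. If $M_4<\infty$, we also have $E_3\le C(M_4)$ on the same interval.

Estimates (11) and (15) with $k=2$ give (a). Estimate (12) is (b). Under the hypotheses of (c), formula (10) becomes $W_0=i\alpha^{-1}D^{-1}(n_1+\operatorname{div}J(0))$, so
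$$
\|W_0\|_{H^1}\lesssim\alpha^{-1}\big(\|D^{-1}n_1\|_{H^1}+\|u_0\|_{H^2}^2\big).
$$
Now (12) and (15) give (c). ∎

*Proof of Theorem 2.* By (4) and (10), there is $b=b(M_3,R)$ such that
$$
\|\nabla v\|_\infty+\|w\|_\infty+\|v\|_\infty^2\le b\quad\text{on }[0,T].
$$
In particular, $B(0)\le b$.

Suppose that the solution of (6) exists in $C_tX^2$ on $[0,\tau]\subset[0,T]$ and satisfies $B\le b+1$ there. Applying the second bound in (7) on successive subintervals gives
$$
E_k\le E_k(0)\,e^{c(b+1)T}\quad\text{on }[0,\tau] \tag{16}
$$
for $k=2$. If $M_4<\infty$, the solution stays in $C_tX^3$ and (16) also holds for $k=3$, because the existence time in Proposition 3 depends only on $E_2$.

By (11) and (15), $\|u-v\|+\|Q-w\|\le C\alpha^{-1}$ on $[0,\tau]$, where $C=C(M_3,R,T)$. The differences $u-v$ and $Q-w$ are bounded in $H^3$ and $H^2$, respectively. Interpolation gives $\|u-v\|_{H^1}\le C\alpha^{-2/3}$, and then (4) gives
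$$
\|u-v\|_\infty+\|\nabla(u-v)\|_\infty+\|Q-w\|_\infty\le C\alpha^{-1/6}.
$$
Thus $B\le b+\frac12$ on $[0,\tau]$ once $\alpha\ge\alpha_0(M_3,R,T)$.

By continuity of $B$, the bound (16) and Proposition 3, the solution extends to $[0,T]$ and (16) holds there. Estimates (a)–(c) now follow from Propositions 5 and 6 exactly as in the proof of Theorem 1. ∎
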